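\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caS}{\mathcal{S}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the equipartition principle for Wigner matrices}
\author{Claude}
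\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bao, Erd\H{o}s and Schnelli showed that each eigenvector of a sum of independent
Wigner matrices shares its energy among the summands in proportion to their
variances. We prove this, with the optimal error, from rigidity and
delocalization alone and without cumulant expansions. One page suffices when the
summands have the same second moments. A Gronwall argument covers arbitrary
symmetry types.
\end{abstract}

\maketitle

\section{Introduction}

If a Hamiltonian is a sum of statistically alike parts, one expects every part to
carry the same share of the energy. Bao, Erd\H{o}s and Schnelli \cite{BES} found
that for Wigner matrices this happens in each single eigenstate. Let
$H=\sum_\iota\sigma_\iota H_\iota$, where the $H_\iota$ are independent $N\times N$
Wigner matrices and $\sum_\iota\sigma_\iota^2=1$. Their theorem says that, in an
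eigenbasis of $H$, all entries of
\begin{equation}\label{K}
K:=H_\iota-\sigma_\iota H
\end{equation}
are at most $N^{-1/2+\epsilon}$ in size, with very high probability.

The analogous bound for a \emph{deterministic} traceless matrix is the eigenstate
thermalization hypothesis, proved in \cite{CES} and sharpened in \cite{CEH}. Its
extension to deformed Wigner matrices identifies the Gaussian fluctuations around
equipartition in the bulk \cite{CEHK}. These works rest on multi-resolvent local
laws and are considerably longer than \cite{BES}. For permutation invariant
ensembles there is now a short proof of thermalization by relabelling \cite{HK}.
It does not apply directly to $K$, which is relabelled together with $H$.

The proof in \cite{BES} estimates the moments of $\Tr KGKG'$, where $G,G'$ are
resolvents of $H$. It performs a cumulant expansion in every factor $K$ and keeps
track of the collapsing indices. The decisive cancellation, discovered there, is
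that the entries of $K$ are uncorrelated with those of $H$. Our first observation
is that it suffices to bound the entries of $GKG'$ by $N^{1/2+\epsilon}$. These are
\emph{linear} in $K$, so nothing has to be subtracted, and the bound follows from
one resolvent expansion and the pigeonhole principle.

The cancellation is complete only if the numbers $\E h_{\iota,ij}^2$ do not depend on
$\iota$. The theorem of \cite{BES} is stated without this condition, but its proof
uses it; see Remark~\ref{rem:gap}. We therefore give a second, independent argument,
which proves the theorem as stated. We move the spectral parameters to infinity
along explicit curves, and check by Taylor's formula and the Cauchy--Schwarz
inequality that a suitable norm of $GKG'$ obeys a Gronwall inequality.

Several of our tools are borrowed. Counting the indices that occur only once is
familiar from fluctuation averaging \cite{EKYY}. The curves are the characteristics
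used for local laws in, e.g., \cite{HL,SW}. The work closest to our second argument
is \cite{CEH}, where the matrix follows an Ornstein--Uhlenbeck flow and the added
Gaussian component is then removed by Green function comparison. We keep the matrix
fixed and use only the generator of that flow, as in Stein's method \cite{Ba}. No
longer resolvent chains and no separate comparison theorem are then needed. Our
choice of spectral scale near the edges is that of \cite{CES}.

The theorem is stated in Section~\ref{sec:def}, and Section~\ref{sec:prelim} recalls
the one external input. The first argument is in Section~\ref{sec:matched}, the second
in Sections~\ref{sec:general} and~\ref{sec:gronwall}.

\medskip
\noindent{\it Notation:}
Constants $C$ are independent of $N$. We write $\|A\|$, $\|A\|_2$ and $\|A\|_1$ for the
operator, Hilbert--Schmidt and trace norms, so that $|\Tr A|,\|A\|_2\le\|A\|_1$ and
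$\|AB\|_1\le\|A\|_2\|B\|_2$. Further, $\|A\|_\infty:=\max_{ij}|A_{ij}|$ and
$\langle A\rangle:=N^{-1}\Tr A$.

\section{Definitions and results}\label{sec:def}

\begin{assu}\label{assu}
The number $k\ge2$ is fixed, and $H_\iota=(h_{\iota,ij})$, $1\le\iota\le k$, are Hermitian
$N\times N$ matrices. The variables $h_{\iota,ij}$ with $1\le\iota\le k$ and $i\le j$ are
independent and centred. They satisfy $\E|h_{\iota,ij}|^2=1/N$ for $i\ne j$, and
$\E|\sqrt N h_{\iota,ij}|^n\le C_n$ for all $i,j$ and $n\in\mathbb N$.
\end{assu}

The entries may be real or complex and need not be identically distributed. No
condition is placed on $\E h_{\iota,ij}^2$.

\begin{defn}
For $N$-dependent random variables $X$ and $Y\ge0$ we write $|X|\prec Y$, or
$X=O_\prec(Y)$, if $\mathbb P(|X|>N^\epsilon Y)\le N^{-D}$ for all $\epsilon,D>0$ and
$N\ge N_0(\epsilon,D)$. The threshold $N_0$ is always uniform in indices and spectral
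parameters.
\end{defn}

By a union bound, $\prec$ is preserved under sums and maxima of $N^C$ terms. By
Cauchy--Schwarz, $|X|\prec Y$ implies $\E|X|\prec\E Y$ whenever $Y\ge N^{-C}$ and
$\E|X|^2\le N^C$. We use this without comment. The moment condition always holds,
because all our resolvents have norm at most $N$.

Take deterministic, possibly $N$-dependent, numbers $\sigma_\iota\ge0$ with
$\sum_\iota\sigma_\iota^2=1$. Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of
$H:=\sum_\iota\sigma_\iota H_\iota$, with orthonormal eigenvectors $w_1,\dots,w_N$.

\begin{thm}\label{main}
Under Assumption~\ref{assu}, uniformly in $\alpha,\beta$ and $\iota$,
\begin{equation}\label{goal}
\big|w_\alpha^*H_\iota w_\beta-\sigma_\iota\lambda_\alpha\delta_{\alpha\beta}\big|
\prec\frac1{\sqrt N}\,.
\end{equation}
\end{thm}

This contains the complex, real and mixed cases of
\cite[Theorems 3.4 and 8.2, Remark 3.5]{BES}. From now on $\iota$ is fixed and $K$ is
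given by \eqref{K}, so the left side of \eqref{goal} is $|w_\alpha^*Kw_\beta|$. The pairs
$(H_{ij},K_{ij})$, $i\le j$, are independent, centred and $O_\prec(N^{-1/2})$. Moreover,
\begin{equation}\label{orth}
\E K_{ij}\overline{H_{ij}}=\frac{\sigma_\iota}N-\frac{\sigma_\iota}N=0\,,\qquad i\ne j\,.
\end{equation}

\section{Preliminaries}\label{sec:prelim}

Let $\mu_{sc}$ be the semicircle law on $[-2,2]$. Define $\gamma_\alpha$ by
$\mu_{sc}((-\infty,\gamma_\alpha])=(\alpha-\frac12)/N$ and put
$\hat\alpha:=\min\{\alpha,N+1-\alpha\}$, so that $2-|\gamma_\alpha|\le C(\hat\alpha/N)^{2/3}$.
The only result that we quote is the following standard consequence of the local
semicircle law, on which \cite{BES} relies as well.

\begin{thm}[Rigidity and delocalization \cite{EYY,EKYY}; see {\cite[Section 2]{BK}}]
For any matrix with entries as in Assumption~\ref{assu}, and in particular for $H$,
\begin{equation}\label{rig}
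|\lambda_\alpha-\gamma_\alpha|\prec N^{-2/3}\hat\alpha^{-1/3}\,,\qquad
|w_\alpha(i)|^2\prec N^{-1}\,.
\end{equation}
\end{thm}

Thus $\|H\|$ and $\|H_\iota\|$ are $2+O_\prec(N^{-2/3})$, and $\|K\|\prec1$. For $z$ with
$\eta:=\im z>0$ let
\[
G:=(H-z)^{-1}\,,\qquad m:=\int\frac{\mu_{sc}(\dd x)}{x-z}=\frac{-z+\sqrt{z^2-4}}2\,.
\]
The map $z\mapsto m$ is a bijection from the upper half plane to the upper half of the
unit disc, with inverse $z=-m-1/m$. Primed symbols $G',m',\eta',\dots$ refer to a second
point $z'$.

By rigidity, the empirical distribution function of the eigenvalues is uniformly within
$O_\prec(1/N)$ of that of $\mu_{sc}$. Integration by parts gives
$|\langle f(H)\rangle-\int f\,\dd\mu_{sc}|\prec N^{-1}\int|f'(x)|\,\dd x$. We apply this to
$(x-z)^{-1}$ and $|x-z|^{-1}$, and insert delocalization into the spectral
decomposition. For all $\eta\ge1/N$ we obtain
\begin{equation}\label{Gbounds}
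|\langle G\rangle-m|\prec\frac1{N\eta}\,,\qquad
\|G\|_\infty\prec\langle|G|\rangle\prec1\,,\qquad
(G^*G)_{ii}\prec\langle G^*G\rangle\,.
\end{equation}

\section{Proof of Theorem~\ref{main} for matching second moments}\label{sec:matched}

In this section only, we assume that
\begin{equation}\label{match}
\E h_{1,ij}^2=\dots=\E h_{k,ij}^2\qquad\text{for all }i,j\,.
\end{equation}
This holds in the real symmetric model of \cite{BES}, and in its complex model when
$\E h_{\iota,ij}^2=0$ off the diagonal. Together with \eqref{orth} it gives
\begin{equation}\label{orth2}
\E K_{ij}=\E K_{ij}H_{ij}=\E K_{ij}H_{ji}=0\qquad\text{for all }i,j\,.
\end{equation}

\begin{pro}\label{pro:linear}
If \eqref{match} holds, then $\|GKG'\|_\infty\prec\sqrt N$ uniformly in $\eta,\eta'\ge1/N$.
\end{pro}

\begin{proof}[Proof of Theorem~\ref{main} under \eqref{match}]
The proposition holds simultaneously for all $z,z'$ in the grid
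$\{(n+\ii)/N: n\in\mathbb Z,\ |n|\le3N\}$. On the event $\|H\|\le3$, choose grid points
within $2/N$ of $\lambda_\alpha$ and $\lambda_\beta$. Since $\|A\|\le N\|A\|_\infty$,
\[
|w_\alpha^*Kw_\beta|=|\lambda_\alpha-z|\,|\lambda_\beta-z'|\,|w_\alpha^*GKG'w_\beta|
\le\frac4{N}\,\|GKG'\|_\infty\prec\frac1{\sqrt N}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:linear}]
Fix $a,b$ and $p\in\mathbb N$. Multiplying out $(GKG')_{ab}=\sum_{ij}G_{ai}K_{ij}G'_{jb}$,
we write $\E|(GKG')_{ab}|^{2p}$ as a sum over $i_1,j_1,\dots,i_{2p},j_{2p}$ of terms
\begin{equation}\label{term}
\E\big[K_{i_1j_1}\cdots K_{i_{2p}j_{2p}}\,\Phi\big]\,,
\end{equation}
where $\Phi$ is a product of $4p$ entries of $G$, $G'$ and their adjoints. Call an
unordered pair $\{i,j\}$ \emph{lone} if it occurs exactly once among the $\{i_r,j_r\}$.
A term with $\ell$ lone pairs has at most $p+\ell/2$ distinct pairs, so there are
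$O(N^{2p+\ell})$ such terms. We show that each of them is $O_\prec(N^{-p-\ell})$. Then
$\E|(GKG')_{ab}|^{2p}\prec N^p$, and Markov's inequality finishes the proof.

Let $V$ agree with $H$ at the positions given by the lone pairs and vanish elsewhere.
It has at most $4p$ nonzero entries, each $O_\prec(N^{-1/2})$. The resolvent
$R:=(H-V-z)^{-1}$ satisfies $R=G+GVR$. By \eqref{Gbounds} this gives
$\|R\|_\infty\le\|G\|_\infty+O_\prec(N^{-1/2})\|R\|_\infty$, so $\|R\|_\infty\prec1$. Insert
\[
G=\sum_{0\le n<2\ell}(-RV)^nR+(RV)^{2\ell}G
\]
and its analogues for the other resolvents into $\Phi$. We get
$\Phi=\Phi_0+O_\prec(N^{-\ell})$, where $\Phi_0$ is a polynomial of degree less than $2\ell$
in the entries of $V$, whose coefficients depend only on $H-V$. (If $\ell=0$, then
$\Phi_0=0$.) The error contributes $O_\prec(N^{-p-\ell})$ to \eqref{term}.

The polynomial contributes nothing. Indeed, each of its monomials has total degree at
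most one in $H_{ij},H_{ji}$ for some lone pair $\{i,j\}$. By independence, its
contribution to \eqref{term} has one of the expectations \eqref{orth2} as a factor.
\end{proof}

\section{The general case}\label{sec:general}

\begin{rem}\label{rem:gap}
Without \eqref{match}, $\E K_{ij}H_{ij}$ need not vanish. For example, let $k=2$ and
$\sigma_1=\sigma_2$, with $H_1$ real and $H_2$ purely imaginary off the diagonal. Then
$K_{ij}=\overline{H_{ij}}/\sqrt2$ for $i\neq j$. General second moments are treated in
\cite[Section 9]{BES} through the identity $\caD^{(0,1)}_{ji}G=0$. In the notation of
that paper, however,
\[
\caD^{(0,1)}_{ji}G=-N\sigma_1\sigma_2\big(\E h_{1,ij}^2-\E h_{2,ij}^2\big)\,G\Delta^{ij}G\,,
\]
so that step needs \eqref{match}. The argument below uses only \eqref{orth}.
\end{rem}

Fix $\epsilon\in(0,1)$ and put $J:=N^\epsilon$. For $z,z'$ in the upper half plane define
\[
\tau:=\frac{\eta}{\im m}=\frac1{|m|^2}-1\,,\qquad
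\theta:=\sqrt{\frac{\tau\tau'}N}\,,\qquad
Q_+:=\theta\,GKG'\,,\qquad Q_-:=\theta\,GKG'^*\,.
\]

\begin{pro}\label{pro:general}
We have $\|Q_+\|_2\prec J^2$, uniformly in $|z|,|z'|\le3$ such that
\begin{equation}\label{domain}
N\eta\im m\ge J\,,\qquad N\eta'\im m'\ge J\,.
\end{equation}
\end{pro}

\begin{proof}[Proof of Theorem~\ref{main}]
By continuity we can choose $z=\gamma_\alpha+\ii\eta$ with $\eta\le1$ and $N\eta\im m=J$,
that is, $\eta^2/\tau=J/N$. If $\eta\le N^{-2/3}\hat\alpha^{-1/3}$, we would have
$\im m\le|z^2-4|^{1/2}\le C(\hat\alpha/N)^{1/3}$ and hence $J\le C$. This is false for large
$N$, so \eqref{rig} gives $|\lambda_\alpha-z|\prec\eta$. Choose $z'$ in the same way for
$\beta$. Then
\[
|w_\alpha^*Kw_\beta|\le\frac{|\lambda_\alpha-z|\,|\lambda_\beta-z'|}{\theta}\,\|Q_+\|_2
\prec\frac{\eta\eta'}\theta\,J^2=\frac{J^3}{\sqrt N}\,.
\]
As $\epsilon$ is arbitrary, \eqref{goal} follows.
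\end{proof}

\section{Proof of Proposition~\ref{pro:general}}\label{sec:gronwall}

We estimate the moments of
\[
F:=1+\sum_\pm\big(\|Q_\pm\|_2^2+|\Tr Q_\pm|^2\big)
\]
along the curves $m(s)=\mathrm e^{-s}m(0)$, $m'(s)=\mathrm e^{-s}m'(0)$ for
$0\le s\le\log N$. With a dot for $\partial_s$,
\begin{equation}\label{flow}
\dot z=z+2m\,,\qquad\dot\theta=U\theta\,,\qquad\text{where}\quad
U:=2+\frac1\tau+\frac1{\tau'}\,.
\end{equation}
Since $\eta\im m=(1-|m|^2)\sin^2(\arg m)$ increases with $s$, condition \eqref{domain}
persists. In particular $J/N\le\tau,\tau'\le CN^2$. Hence $U\le4N/J$ and, by \eqref{flow},
$\int_0^{\log N}U\,\dd s\le C\log N$. The identity $G^*G=(G-G^*)/(2\ii\eta)$, together with
\eqref{Gbounds} and \eqref{domain}, gives
\begin{equation}\label{ward}
\langle G^*G\rangle=\frac{1+O_\prec(J^{-1})}\tau\,,\qquad
\|G\|^2\le\frac1{\eta^2}\le\frac N{J\tau}\,.
\end{equation}
We mostly use these bounds, and their analogues for $G'$, in the form
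\begin{equation}\label{rule}
\|G\|_2\prec\sqrt{NU}\,,\qquad \|G\|\le\frac1\eta\le\sqrt{\frac{NU}J}\,,\qquad
\theta\,\|G\|_2\|G'\|_2\prec\sqrt N\,.
\end{equation}

Regard $F$ as a function of $s$ and of the pair of Hermitian matrices $\xi=(H,K)$. Let
$\tilde\xi=(\tH,\tK)$ be an independent copy of $\xi$, and let $\tE$ be the expectation over
it. Write $\partial f:=\nabla f(\xi)[\tilde\xi]$ for the derivative in the direction
$\tilde\xi$, and set
\[
\caL f:=\tE\,\partial^2f-\nabla f(\xi)[\xi]\,,\qquad \caD f:=\caL f-\dot f\,.
\]
Thus $\caL$ is the Ornstein--Uhlenbeck generator with the covariance of $\xi$, and
$\E\caL f$ would vanish for Gaussian $\xi$. The product rule reads
$\caD(fg)=(\caD f)g+f\,\caD g+2\tE\,\partial f\,\partial g$. Put $\kappa:=U/\sqrt J$ and fix an
integer $p\ge2$. The next two bounds are uniform in $s$.

\begin{lem}\label{lem:drift}
The positive part of $\caD(F^p)$ is $O_\prec(\kappa F^p+UF^{p-1/2})$.
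\end{lem}

\begin{lem}\label{lem:taylor}
We have $|\E\caL(F^p)|\prec\E\big[\kappa F^p+UF^{p-1/8}\big]$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{pro:general}]
By the two lemmas, for large $N$,
\[
-\frac{\dd}{\dd s}\E F^p=\E\caD(F^p)-\E\caL(F^p)
\le J^{1/4}\,U\,\E\big[J^{-1/2}F^p+F^{p-1/8}\big]
\le U\big(2J^{-1/4}\,\E F^p+J^{4p}\big)\,,
\]
where the last step distinguishes $F\ge J^4$ from $F<J^4$. At $s=\log N$ we have
$|z|\ge N-1$, $\sqrt\tau\le2|z|$ and $\|zG+I\|\prec1/N$. There $Q_\pm$ is a scalar of size
$O(N^{-1/2})$ times a matrix within $O_\prec(1/N)$ of $K$ in operator norm. Since
$\|K\|\prec1$ and $|\Tr K|\le\sum_i|K_{ii}|\prec\sqrt N$, we get $F\prec1$ at $s=\log N$.
As $J^{-1/4}\int U\,\dd s\to0$, Gronwall's inequality yields $\E F^p\prec J^{4p}$ at $s=0$.
This holds for every $p$, so $F\prec J^4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
Let $A$ be a matrix that does not depend on $\tilde\xi$. By independence,
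\[
(\tE\,\tH A\tK)_{ij}=A_{ji}\,\E H_{ij}K_{ij}
+\delta_{ij}\sum_{a\ne i}A_{aa}\,\E H_{ia}\overline{K_{ia}}\,,
\]
and the sum vanishes by \eqref{orth}. The same computation applies to $\tE\,\tK A\tH$ and
to $\caS[A]:=\tE\,\tH A\tH-\langle A\rangle I$. This proves the first of the following
bounds; the second is the variance bound for a sum of independent terms:
\begin{align}
\|\caS[A]\|_2+\|\tE\,\tH A\tK\|_2+\|\tE\,\tK A\tH\|_2&\le CN^{-1}\|A\|_2\,,\label{cov}\\
\tE|\Tr A\tH|^2+\tE|\Tr A\tK|^2&\le CN^{-1}\|A\|_2^2\,.\label{var}
\end{align}

Let $M_\pm:=Q_\pm^*+\overline{\Tr Q_\pm}\,I$, so that $\|M_\pm\|\le2\sqrt F$. Then
$\partial F=2\re\sum_\pm\Tr M_\pm\partial Q_\pm$, and
\begin{equation}\label{DF}
\tfrac12\caD F=\sum_\pm\Big(\re\Tr M_\pm\caD Q_\pm+\tE\|\partial Q_\pm\|_2^2
+\tE|\Tr\partial Q_\pm|^2\Big)\,.
\end{equation}
We estimate the three terms for $Q=Q_+$ and $M=M_+$; for the other sign replace $z',m'$ by
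their conjugates. Call a quantity \emph{negligible} if it is $O_\prec(\kappa F+U\sqrt F)$,
and put $\nu:=\langle G^*G\rangle+\langle G'^*G'\rangle$.

\smallskip
\emph{First term.} From $\partial G=-G\tH G$, $GHG=G+zG^2$ and $\dot G=(z+2m)G^2$ we find
\[
\caD G=G+2G\caE G\,,\qquad \caE:=(\langle G\rangle-m)I+\caS[G]\,.
\]
Also $\caD K=-K$ and $\caD\theta=-U\theta$. The product rule therefore gives
\begin{align*}
\caD Q&=(1-U)Q+2\langle Q\rangle GG'+2\mathcal R\,,\\
\mathcal R&:=G\caE Q+Q\caE'G'+G\caS[Q]G'-\theta\,G\,\tE\big[\tH G\tK+\tK G'\tH\big]G'\,.
\end{align*}
By \eqref{Gbounds}, \eqref{cov} and \eqref{rule} we have
$\|G\caE\|_2\prec\|G\|_2/(N\eta)\prec\kappa$, and likewise $\|\caE'G'\|_2\prec\kappa$. The
last two terms of $\mathcal R$ have trace norms at most $CN^{-1}\|G\|\|Q\|_2\|G'\|_2$ and
$CN^{-1}\theta\|G\|_2\|G'\|_2(\|G\|_2+\|G'\|_2)$. Hence
$\|\mathcal R\|_1\prec\kappa\sqrt F+\sqrt U$, and $\Tr M\mathcal R$ is negligible. So is
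$\langle Q\rangle\Tr Q^*GG'$, whose modulus is at most $N^{-1}F\|G\|\|G'\|_2$. Since
$2|\langle GG'\rangle|\le\nu$, we conclude that
\begin{equation}\label{first}
\re\Tr M\caD Q\le(1-U)\big(\|Q\|_2^2+|\Tr Q|^2\big)+\nu\,|\Tr Q|^2+\text{negligible}\,.
\end{equation}

\emph{Second term.} We have $\partial Q=-G\tH Q-Q\tH G'+\theta G\tK G'$. By \eqref{cov},
\[
\tE\Tr\tH A\tH B=N^{-1}\Tr A\,\Tr B+O\big(N^{-1}\|A\|_2\|B\|_2\big)\,.
\]
Taking for $(A,B)$ the pairs $(G^*G,QQ^*)$, $(G'G'^*,Q^*Q)$ and $(G^*Q,G'Q^*)$, and using
\eqref{rule}, we get
\[
\tE\|G\tH Q+Q\tH G'\|_2^2
=\nu\|Q\|_2^2+\frac2N\re\big(\Tr G^*Q\,\Tr G'Q^*\big)+O_\prec(\kappa F)\,.
\]
The middle term is the reason for including the traces in $F$. As resolvents of $H$
commute, $2\ii\eta\Tr G^*Q_\pm=\Tr Q_\pm-\overline{\Tr Q_\mp}$. Thus
$|\Tr G^*Q|\le\sqrt F/\eta$, and the middle term is bounded by
$2F\|G'\|_2/(N\eta)\prec\kappa F$. Next, \eqref{var} applied to each entry gives
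$\tE\|\theta G\tK G'\|_2^2\le CN^{-1}\theta^2\|G\|_2^2\|G'\|_2^2\prec1$. Since $\nu\prec U$,
the remaining cross term is $O_\prec(\sqrt{UF})$ by Cauchy--Schwarz. Altogether,
\begin{equation}\label{second}
\tE\|\partial Q\|_2^2=\nu\|Q\|_2^2+\text{negligible}\,.
\end{equation}

\emph{Third term.} By \eqref{var} and \eqref{rule},
\begin{equation}\label{third}
\tE|\Tr A\,\partial Q|^2\le\frac CN\Big(\|QAG+G'AQ\|_2^2+\theta^2\|G'AG\|_2^2\Big)
\prec\|A\|^2(\kappa F+1)\,.
\end{equation}
With $A=I$ this shows that the third term is negligible.

\smallskip
In the sum of \eqref{first} and \eqref{second}, both $\|Q\|_2^2$ and $|\Tr Q|^2$ have the
coefficient $1-U+\nu$. By \eqref{ward} it equals $-1+O_\prec(\kappa)$. So the positive part
of $\caD F$ is negligible. By \eqref{third} with $A=M_\pm$, the quantity
$\tE(\partial F)^2/F$ is negligible too. The lemma now follows from
$\caD(F^p)=pF^{p-1}\caD F+p(p-1)F^{p-2}\,\tE(\partial F)^2$.
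\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:taylor}]
For an unordered pair $e=\{i,j\}$, possibly with $i=j$, let $\xi_e$ be the part of $\xi$ at
the positions $(i,j)$ and $(j,i)$. Let $\nabla_e$ be the gradient in these variables. For
$f=F^p$,
\[
\caL f=\sum_e\Big(\tE\,\nabla^2f(\xi)[\tilde\xi_e,\tilde\xi_e]-\nabla f(\xi)[\xi_e]\Big)\,.
\]
Expand both terms around $\xi-\xi_e$, which is independent of $\xi_e$. The term of first
order has mean zero, and the two terms of second order have equal means. Since
$\xi_e=O_\prec(N^{-1/2})$, it remains to prove
\begin{equation}\label{remainder}
N^{-3/2}\sum_e\,\sup_{0\le t\le1}\big|\nabla_e^3f(\xi-t\xi_e)\big|
\prec\kappa F^p+UF^{p-1/8}\,.
\end{equation}

Fix $e$ and let $P$ be the projection onto the coordinates in $e$. Below, $G$, $Q$ and $F$
denote the values at $\xi$, and we again write the formulas for $Q=Q_+$. By \eqref{Gbounds}
and \eqref{ward},
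\begin{equation}\label{block}
\|GP\|_2=\|PG\|_2\prec\tau^{-1/2}\,,\qquad
\|PQP\|\le\theta\,\|PG\|\,\|K\|\,\|G'P\|\prec N^{-1/2}\,.
\end{equation}
Add to $\xi$ a pair $(V,W)$ of size $O_\prec(N^{-1/2})$ supported at $e$. Then $G$ becomes
$G-GTG$, where $T:=V-VGV+VGVGV-\cdots$, and $Q$ becomes
\begin{equation}\label{pert}
Q-GTQ-QT'G'+\theta\,GZG'+GTQT'G'\,,\qquad Z:=(I-TG)W(I-G'T')\,.
\end{equation}
The matrices $T,T',Z$ are supported in the block $e\times e$. Because
$\|G\|_\infty,\|G'\|_\infty\prec1$, they are $O_\prec(N^{-1/2})$, and their first three
derivatives in $(V,W)$ are $O_\prec(1)$. Put
\[
a_e:=\sqrt U\Big(N^{-1/2}+\sum_\pm\big(\|PQ_\pm\|_2+\|Q_\pm P\|_2\big)\Big)\,,\qquad
b:=\frac U{\sqrt N}\,.
\]
By \eqref{block}, the derivatives of the three middle terms of \eqref{pert} have trace norm
$O_\prec(a_e)$, and those of the last term have trace norm $O_\prec(b)$. The first derivative
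of the last term retains a factor $T$ or $T'$. It is therefore $O_\prec(U/N)$, which is also
$O_\prec(a_e)$.

Now $f=(1+|q|^2)^p$, where $|q|$ is the Euclidean norm of $q:=(Q_\pm,\Tr Q_\pm)$. On the
segment in \eqref{remainder} we have shown that $|\nabla_eq|\prec a_e$ and
$|\nabla_e^2q|+|\nabla_e^3q|\prec a_e+b$. Let $Y:=1+\|Q_+\|_2+\|Q_-\|_2\le2\sqrt F$. Each
index lies in $N$ pairs, so
\begin{equation}\label{sums}
a_e\le C\sqrt U\,Y\,,\qquad\sum_ea_e^2\le CNUY^2\,,\qquad\sum_ea_e\le CN^{3/2}\sqrt U\,Y\,.
\end{equation}
In particular $q$ moves by only $O_\prec(N^{-1/2}a_e)=O_\prec(\sqrt F)$ along the segment.
There the chain rule gives
\[
|\nabla_e^3f|\prec F^{p-3/2}a_e^3+F^{p-1}a_e(a_e+b)+F^{p-1/2}(a_e+b)\,.
\]
By \eqref{sums}, the left side of \eqref{remainder} is thus dominated by
\[
U\sqrt{U/N}\,F^p+\big(\sqrt U\,Y+U\big)F^{p-1/2}\,.
\]
The first term is at most $2\kappa F^p$. For the second it suffices to show $Y\prec U^2$,
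since then $Y=Y^{1/4}Y^{3/4}\prec\sqrt U\,F^{3/8}$.

By \eqref{ward}, $\|Q_\pm\|_2\le\theta\|G\|\|K\|\|G'\|_2\prec\sqrt\tau\,\|G\|\le\sqrt N$.
This settles the case $U\ge N^{1/4}$. If $U<N^{1/4}$, we use
$1-|m|\ge\frac12(1-|m|^2)\ge1/(2U)$. For every $x=2\cos\varphi\in[-2,2]$ it gives
\[
|z-x|=\frac{|1+m\mathrm e^{\ii\varphi}|\,|1+m\mathrm e^{-\ii\varphi}|}{|m|}
\ge\frac1{4U^2|m|}\ge\frac1{4\sqrt N}\,.
\]
The spectrum of $H$ lies within $O_\prec(N^{-2/3})$ of $[-2,2]$. Hence
$\|G\|\prec U^2|m|\le U^2/\sqrt\tau$, and again $Y\prec U^2$.
\end{proof}

\end{document}
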